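\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Len}{\mathbb{L}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Spectral Triples of Optimal Dimension for Noncommutative Solenoids and Twisted Group $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Let $\Gamma$ be a countable group with a multiplier $\sigma$, and let $d(\Gamma)$ be the supremum of the growth degrees of its finitely generated subgroups. We prove that some length function gives a finitely summable metric spectral triple on $C^*_r(\Gamma,\sigma)$ if and only if $d(\Gamma)<\infty$, and that the least possible dimension is then $d(\Gamma)$. Every length function of dimension less than $d(\Gamma)+2$ gives a metric triple. For trivial $\sigma$ this threshold is sharp on every such group that is not finitely generated. We also characterize the countable groups that have a length function of bounded doubling. The nilpotent ones are exactly those of finite Hirsch length, which settles a problem recorded by Farsi, Landry, Larsen and Packer. Without finite summability, every countable nilpotent group has a length function giving a metric triple. The metric triples obtained here, including the odd triples of those authors on noncommutative solenoids, are limits in the spectral propinquity of their restrictions to subgroups.
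\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L87, 58B34, 20F69 (primary), and 22D15 (secondary).

\section{Introduction}

The purpose of this paper is to determine which twisted group $C^*$-algebras carry a finitely summable spectral triple that comes from a length function and defines a quantum metric, and to find the least dimension of such a triple. The groups are countable but need not be finitely generated. The motivating examples are the noncommutative solenoids.

A. Connes observed in \cite{Con} that multiplication by a proper length function $\Len$ on a discrete group $\Gamma$ is a Dirac operator for $C^*_r(\Gamma)$. Its spectral dimension is the exponent of growth of the balls $B(R)$ of $\Len$. M. Rieffel asked when the associated distance on the state space induces the weak$^*$-topology, in which case the triple is called \textit{metric}, and he treated $\Z^d$ in \cite{Rie}. Word lengths on hyperbolic groups were treated by N. Ozawa and Rieffel \cite{OR}. M. Christ and Rieffel \cite{CR} then proved that the triple is metric whenever $\Len$ has \textit{bounded doubling}, and B. Long and W. Wu \cite{LW} extended this to twisted algebras. Some hypothesis is needed: M. Klisse \cite{Kli} recently found word lengths whose triples are not metric, and A. Austad and D. Kyed \cite{AK} found one on a nonamenable group with rapid decay.

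On a group that is not finitely generated there is no canonical length function. C. Farsi, T. Landry, N. Larsen and J. Packer \cite{FLLP} pointed out that it was not known whether suitable ones exist on nilpotent, or even abelian, groups. They constructed a length function of bounded doubling on $\Z[\frac1p]^2$. It gives a finitely summable metric spectral triple, of dimension $4$, on each of the noncommutative solenoids $C^*(\Z[\frac1p]^2,\sigma)$ of \cite{LP}. They showed that this triple has a spectrally invariant smooth subalgebra and is an inductive limit in the sense of \cite{FG}, and they left open its convergence in the spectral propinquity of F. Latr\'emoli\`ere \cite{La}. Farsi, Latr\'emoli\`ere and Packer \cite{FLP1} proved such a convergence theorem for a different family of even triples on certain abelian groups, again assuming bounded doubling. Further constructions on solenoids and protori appear in \cite{FLP2, FM}.

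We solve the existence problem for all countable groups. Write $d(\Gamma)$ for the supremum of the growth degrees of the finitely generated subgroups of $\Gamma$. Our main result, Theorem \ref{thm:main}, says that a length function giving a finitely summable metric triple on $C^*_r(\Gamma,\sigma)$ exists if and only if $d(\Gamma)<\infty$, and that it can then be chosen of dimension exactly $d(\Gamma)$. No Dirac operator does better, provided that the representation contains the regular one and the group elements have bounded commutators. For the solenoids the optimal dimension is $2$.

Theorem \ref{thm:doubling} gives an algebraic characterization of the groups that have a length function of bounded doubling. It uses the structure theorem for approximate groups of E. Breuillard, B. Green and T. Tao \cite{BGT}. For a nilpotent group the condition is finite Hirsch length. On the other hand, there are metabelian groups with $d(\Gamma)=0$ that have no such length function, so that \cite{CR, LW} cannot yield our main result. We therefore prove, in Theorem \ref{thm:metric}, that a triple is metric as soon as
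\[
\sum_{j\geq0}2^{-j}\Big(\frac{|B(2^{j+5})|}{|B(2^j)|}\Big)^{1/2}<\infty .
\]
It follows that every length function of dimension less than $d(\Gamma)+2$ gives a metric triple, and Theorem \ref{thm:threshold} shows that this is sharp. In particular, polynomial growth of a length function does not imply that its triple is metric, even on $\Z[\frac1p]$. The same criterion produces metric triples on all countable nilpotent groups (Theorem \ref{thm:infinite}). It also gives convergence in the spectral propinquity (Theorem \ref{thm:limit}), which answers the question left open in \cite{FLLP}.

The paper is organized as follows. Section 2 collects definitions and the results that we quote. In Section 3 we construct the length functions, study their spectral triples and quantum metrics, and pass to inductive limits. Section 4 identifies a spectrally invariant smooth subalgebra and states the consequences for noncommutative solenoids.

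\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

\subsection{Metric Spectral Triples and Their Inductive Limits}

\begin{defn}[Connes \cite{Con}]
Let $A$ be a unital $C^*$-algebra, faithfully and unitally represented on a Hilbert space $H$, and let $D$ be a self-adjoint operator on $H$. Put $L_D(a)=\|[D,a]\|$ if $a$ preserves $\dom D$ and the commutator is bounded, and $L_D(a)=\infty$ otherwise. Then $(A,H,D)$ is a \textbf{spectral triple} if $D$ has compact resolvent and $L_D$ is finite on a dense $*$-subalgebra.
\end{defn}

Let $N_D(R)$ be the number of eigenvalues of $D$ in $[-R,R]$, with multiplicity. The \textbf{dimension} of the triple is
\[
\inf\{t>0:\operatorname{Tr}(1+D^2)^{-t/2}<\infty\}=\limsup_{R\to\infty}\frac{\log N_D(R)}{\log R},
\]
and the triple is \textbf{finitely summable} if this is finite. The triple is \textbf{metric} if the Monge--Kantorovich distance $\sup\{|\varphi(a)-\psi(a)|:a=a^*,\ L_D(a)\leq1\}$ induces the weak$^*$-topology on the state space. In that case $(A,L_D)$ is a Leibniz quantum compact metric space \cite{La}. By \cite[Proposition 1.3]{OR}, given any state $\tau$, the triple is metric if and only if
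\begin{equation}\label{eq:ball}
\{a\in A: a=a^*,\ \tau(a)=0,\ L_D(a)\leq1\}
\end{equation}
is totally bounded in norm.

Suppose that $A_n$ and $H_n$ are increasing sequences of unital $C^*$-subalgebras of $A$ and closed subspaces of $H$, both with dense union. If $H_n$ reduces $A_n$ and $D$, and $D_n$ is the restriction of $D$, then $(A,H,D)$ is the \textbf{inductive limit} of the triples $(A_n,H_n,D_n)$; see \cite{FG, FLP1}. All that we need about the spectral propinquity is the following case of the second main theorem of \cite{FLP1}, in which the ``bridge builder'' is the identity.

\begin{thm}[Farsi--Latr\'emoli\`ere--Packer \cite{FLP1}]\label{thm:FLP}
Let the metric spectral triple $(A,H,D)$ be the inductive limit of metric spectral triples $(A_n,H_n,D_n)$. Suppose that for every $\epsilon>0$ and all large $n$:
\begin{itemize}
\item[(B1)] each self-adjoint $a\in A$ with $L_D(a)\leq1$ is within $\epsilon$ of a self-adjoint $b\in A_n$ with $L_{D_n}(b)\leq1$;
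\item[(B2)] each self-adjoint $b\in A_n$ with $L_{D_n}(b)\leq1$ is within $\epsilon$ of a self-adjoint $a\in A$ with $L_D(a)\leq1$.
\end{itemize}
Then $(A_n,H_n,D_n)$ converges to $(A,H,D)$ in the spectral propinquity.
\end{thm}

\subsection{Twisted Group $C^*$-Algebras and Length Functions}

Throughout, $\Gamma$ is a countable discrete group and $\sigma$ is a multiplier on $\Gamma$, that is, a normalized $\T$-valued $2$-cocycle. The algebra $C^*_r(\Gamma,\sigma)$ is generated by the unitaries $u_g\delta_y=\sigma(g,y)\delta_{gy}$ on $\ell^2(\Gamma)$. An element $a$ is determined by $\hat a=a\delta_e$, since its matrix entries are $a_{x,y}=\sigma(xy^{-1},y)\hat a(xy^{-1})$. The canonical trace is $\tau(a)=\hat a(e)$. For a finitely supported function $\phi$ we write
\[
\phi\cdot a=\sum_g\phi(g)\hat a(g)u_g .
\]
The symbol $*$ between functions denotes untwisted convolution.

\begin{defn}[Connes \cite{Con}, Christ--Rieffel \cite{CR}]
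A \textbf{length function} is a map $\Len:\Gamma\to[0,\infty)$ that vanishes exactly at $e$, is symmetric ($\Len(g^{-1})=\Len(g)$) and is subadditive ($\Len(gh)\leq\Len(g)+\Len(h)$). It is \textbf{proper} if the balls $B(R)=\{g:\Len(g)\leq R\}$ are finite. It has \textbf{bounded doubling} if it is proper and $|B(2R)|\leq C|B(R)|$ for all $R\geq1$.
\end{defn}

Let $\Len$ be proper and let $D=M_\Len$ be multiplication by $\Len$ on $\ell^2(\Gamma)$. Then $N_D(R)=|B(R)|$, and $[D,a]$ has entries $(\Len(x)-\Len(y))a_{x,y}$. Hence
\begin{equation}\label{eq:coeff}
L_D(u_g)\leq\Len(g),\qquad \Len(g)|\hat a(g)|\leq L_D(a).
\end{equation}
Thus $(C^*_r(\Gamma,\sigma),\ell^2(\Gamma),M_\Len)$ is a spectral triple. We call it \textbf{the triple of} $\Len$, and we call its dimension the dimension of $\Len$.

\subsection{Growth of Groups}

Generating sets are taken symmetric and contain $e$. If $G$ has a finite generating set $S$, its growth degree is $d(G)=\limsup_n\log|S^n|/\log n$. By Gromov's theorem \cite{Gro}, $d(G)<\infty$ only if $G$ is virtually nilpotent. For such a group the formula of Bass and Guivarc'h \cite{Bass, Gui} shows that $d(G)$ is an integer, that $|S^n|\asymp n^{d(G)}$, and that $h\leq d(G)\leq h^2$, where $h$ is the Hirsch length.

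\begin{defn}
We let $d(\Gamma)$ be the supremum of $d(G)$ over the finitely generated subgroups $G\leq\Gamma$, and define the Hirsch length of $\Gamma$ likewise. If $d(\Gamma)<\infty$, a \textbf{base} of $\Gamma$ is a finitely generated subgroup $\Gamma_0$ with $d(\Gamma_0)=d(\Gamma)$.
\end{defn}

For abelian groups, $d(\Gamma)=\dim_\Q(\Gamma\otimes\Q)$. On a finitely generated subgroup, any length function is at most a constant times the word length. So every proper length function has dimension at least $d(\Gamma)$, and if $d(\Gamma)<\infty$ it satisfies
\begin{equation}\label{eq:lower}
|B(R)|\geq cR^{d(\Gamma)},\qquad R\geq1 .
\end{equation}

\begin{lemma}\label{lem:cosets}
Let $G\leq\Gamma$ have a finite generating set $S$, and let $P\leq\Gamma$. If $S^n$ meets at most $n$ left cosets of $P$, then $[G:G\cap P]\leq n$. Consequently, a base has finite index in every finitely generated subgroup containing it.
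\end{lemma}

\begin{proof}
The sets $P\subseteq SP\subseteq S^2P\subseteq\cdots$ increase strictly until they equal $GP$, which gives the first claim. Suppose that a base $\Gamma_0$, generated by $S_0\subseteq S$, has infinite index in $G$. Then $|S^{2n}|\geq n|S_0^n|$ for all $n$, so $d(G)>d(\Gamma_0)$, a contradiction.
\end{proof}

We quote two deeper results.

\begin{thm}[Breuillard--Green--Tao {\cite[Theorem 1.6]{BGT}}]\label{thm:BGT}
For every $K$ there is an integer $m$ with the following property. Let $X\ni e$ be a finite symmetric subset of a group such that $X^2$ is covered by $K$ left translates of $X$. Then there are subgroups $P_0\trianglelefteq P$ such that $P_0\subseteq X^4$, $P/P_0$ is nilpotent, and $X$ meets at most $m$ left cosets of $P$.
\end{thm}

\begin{thm}[Breuillard--Tointon {\cite[Theorem 1.1]{BT}}]\label{thm:BT}
For every $K$ there are $n_0$ and $K'$ with the following property. Let $S\ni e$ be a finite symmetric subset of a group with $|S^{2n+1}|\leq K|S^n|$ for some $n\geq n_0$. Then $|S^{2m}|\leq K'|S^m|$ for all $m\geq n$.
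\end{thm}

\section{Spectral Triples for Twisted Group $C^*$-Algebras, and Their Quantum Metrics}

\subsection{Length Functions of Slow Growth}

In this subsection $d=d(\Gamma)$ is finite and $\Gamma_0$ is a base. Our length functions are sums of two terms, modelled on the real and the $p$-adic absolute values in \cite{FLLP}. For abelian groups, length functions of this shape are studied in \cite{FLP1}, where the two terms are part of the hypotheses. We show that both always exist.

The first term comes from a Lie group. For earlier work on the structure of groups under uniform local growth conditions, see Mann \cite{Mann}. The facts used about Mal'cev completions are standard; see \cite[Chapter II]{Rag}.

\begin{lemma}\label{lem:ambient}
There is a length function $\Len_0$ on $\Gamma$, in general not proper, such that every coset $g\Gamma_0$ contains an element $t$ with $\Len_0(t)\leq1$, and
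\[
|\{x\in g\Gamma_0:\Len_0(x)\leq R\}|\asymp R^d
\]
uniformly in $g\in\Gamma$ and $R\geq1$.
\end{lemma}

\begin{proof}
Let $M\leq\Gamma_0$ be torsion-free nilpotent of finite index. Let $\mathsf N$ be its real Mal'cev completion, of class $s$, so that $M$ is a cocompact lattice in $\mathsf N$. By Lemma \ref{lem:cosets}, $M$ has finite index in every finitely generated subgroup containing it. Hence conjugation by $g\in\Gamma$ restricts to an isomorphism between finite-index subgroups of $M$. This extends uniquely to an automorphism $\alpha_g$ of $\mathsf N$, and $\alpha$ is an action of $\Gamma$.

The induced action on $\mathsf N/[\mathsf N,\mathsf N]$ is by rational matrices and is trivial on $M$, so its image is locally finite. By Minkowski's theorem, the finite groups of rational matrices of a given size have bounded order. The kernel $K$ of this action therefore has finite index in $\Gamma$.

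Let $K'\leq K$ be finitely generated and contain $M$, and let $M'\leq M$ be normal of finite index in $K'$. The group $K$ acts trivially on all lower central factors of $\mathsf N$, so $M'$ lies in the $s$-th term of the upper central series of $K'$. By Baer's theorem \cite[14.5.1]{Rob}, the $(s+1)$-st term of the lower central series of $K'$ is finite. As $K'$ is arbitrary, the torsion elements of $K$ form a normal subgroup, and the quotient is torsion-free nilpotent of class at most $s$. Every element of $K$ has a positive power in $M$, so this quotient has the same rational Mal'cev completion as $M$. We obtain a homomorphism $\iota:K\to\mathsf N$ that extends the inclusion of $M$.

Roots in $\mathsf N$ are unique, so two homomorphisms $K\to\mathsf N$ that agree on a finite-index subgroup of $M$ are equal. Thus $\iota(gkg^{-1})=\alpha_g(\iota(k))$ for $g\in\Gamma$ and $k\in K$. In particular, for $k\in K$, the automorphism $\alpha_k$ is conjugation by $\iota(k)$. It follows that $\{(\iota(k)^{-1},k):k\in K\}$ is a discrete normal subgroup of $\mathsf N\rtimes_\alpha\Gamma$. The quotient $\mathsf G$ contains $\mathsf N$ as an open subgroup of finite index, and the natural map $\pi:\Gamma\to\mathsf G$ extends the inclusion of $M$.

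Choose a compact symmetric generating neighbourhood $U$ of the identity in $\mathsf G$ with $UM=\mathsf G$. For $g\neq e$ let $\Len_0(g)$ be the least $n\geq1$ with $\pi(g)\in U^n$, and put $\Len_0(e)=0$. Every coset $gM$, and so every coset $g\Gamma_0$, contains some $t$ with $\Len_0(t)\leq1$. By the \v{S}varc--Milnor lemma, $\Len_0$ is quasi-isometric to a word length on $M$, and hence on $\Gamma_0$. This gives the count for the trivial coset. The general case follows from $|\Len_0(th)-\Len_0(h)|\leq1$.
\end{proof}

The second term is built from a chain $\Gamma_0\leq\Gamma_1\leq\cdots$ with union $\Gamma$ and finite indices $[\Gamma_n:\Gamma_{n-1}]$. Such chains exist by Lemma \ref{lem:cosets}. For $n\geq1$ let $w_n:\Gamma_n\to\{0,1,2,\dots\}$ be symmetric and subadditive, and vanish exactly on $\Gamma_{n-1}$. One choice is the indicator function of $\Gamma_n\setminus\Gamma_{n-1}$. The function $w_n$ is constant on double cosets of $\Gamma_{n-1}$, and we let $\nu_n(r)$ be the number of left cosets of $\Gamma_{n-1}$ on which $w_n\leq r$. Given $R_1\geq1$ and $R_{n+1}\geq4R_n\max\{1,\max w_n\}$, define
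\begin{equation}\label{eq:L}
\Len=\Len_0+F,\qquad F=0\ \text{ on }\Gamma_0,\qquad F=R_nw_n\ \text{ on }\Gamma_n\setminus\Gamma_{n-1}.
\end{equation}
Let $\nu(R)$ be the number of left cosets of $\Gamma_0$ on which $F\leq R$. By a \textbf{gauge} we mean an unbounded nondecreasing function $\omega:[1,\infty)\to[1,\infty)$. The idea of lowering the dimension by letting the $R_n$ increase rapidly was used for AF algebras by Christensen and Ivan \cite{CI}.

\begin{lemma}\label{lem:count}
The function $\Len$ in \eqref{eq:L} is a proper length function, and
\begin{align}
cR^d\nu(R/2)&\leq|B(R)|\leq CR^d\nu(R) &&\text{for }R\geq2,\label{eq:count}\\
\nu(R)&=[\Gamma_{n-1}:\Gamma_0]\,\nu_n(R/R_n)&&\text{for }R_n/2\leq R<R_{n+1}.\label{eq:nu}
\end{align}
For every gauge $\omega$, the $R_n$ can be chosen so that $|B(R)|=O(R^d\omega(R))$.
\end{lemma}

\begin{proof}
We have $F\leq R_n/4$ on $\Gamma_{n-1}$ and $F\geq R_n$ off $\Gamma_{n-1}$, which gives \eqref{eq:nu}. Let $g\in\Gamma_n\setminus\Gamma_{n-1}$. If $h\in\Gamma_{n-1}$, then $F(gh)=F(hg)=F(g)$. If $h\in\Gamma_n\setminus\Gamma_{n-1}$, then either $F(gh)=R_nw_n(gh)\leq F(g)+F(h)$, or $gh\in\Gamma_{n-1}$ and $F(gh)\leq F(g)$. So $F$ is subadditive, and it is clearly symmetric. The estimate \eqref{eq:count} follows by applying Lemma \ref{lem:ambient} to each coset. Finally, if $\omega(R_n)\geq[\Gamma_n:\Gamma_0]$ for all $n$, then $\nu\leq\omega$.
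\end{proof}

\subsection{The Groups with a Length Function of Bounded Doubling}

\begin{defn}
An inclusion of groups $G'\leq G$ is a \textbf{$k$-step} if its index is finite and the permutation group induced by $G$ on $G/G'$ has an abelian subgroup of index at most $k$.
\end{defn}

For example, an inclusion of index at most $m$ is an $m!$-step. A normal inclusion with finite abelian quotient is a $1$-step, however large its index.

\begin{lemma}\label{lem:primitive}
Let $G'\leq G$ have finite index, and let $N\leq G'$ be normal in $G$. If $G/N$ has a nilpotent normal subgroup of index at most $k$, then $G'$ is joined to $G$ by a finite chain of $k$-steps.
\end{lemma}

\begin{proof}
Take a chain in which each group is maximal in the next. Each permutation group $Q$ that arises is primitive. It is a subquotient of $G/N$, so it has a nilpotent normal subgroup $W$ of index at most $k$. If $W$ is nontrivial, its centre is a nontrivial normal subgroup of $Q$, and so is transitive. A transitive abelian permutation group is its own centralizer. Hence $W$ is abelian.
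\end{proof}

\begin{thm}\label{thm:doubling}
For a countable group $\Gamma$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Gamma$ has a length function of bounded doubling.
\item[(b)] For some $k$, the group $\Gamma$ is the union of a chain of $k$-steps $\Gamma_0\leq\Gamma_1\leq\cdots$ with $\Gamma_0$ finitely generated and virtually nilpotent.
\item[(c)] $d(\Gamma)<\infty$, and for every gauge $\omega$ there is a length function of bounded doubling with $|B(R)|=O(R^{d(\Gamma)}\omega(R))$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (c) implies (a).

Assume (a), with doubling constant $C$. The balls grow polynomially, so $d(\Gamma)<\infty$. Put $G_j=\langle B(2^j)\rangle$, and choose $j_0\geq1$ such that $G_{j_0}$ is a base. For $j>j_0$ the index $[G_j:G_{j-1}]$ is finite. It suffices to join $G_{j-1}$ to $G_j$ by $k$-steps, with $k$ independent of $j$.

For $R\geq2$, take a maximal disjoint family of sets $xB(R/2)$ with $x\in B(2R)$. It has at most $K=C^3$ members, and the corresponding sets $xB(R)$ cover $B(2R)$. Let $m$ be the integer that Theorem \ref{thm:BGT} associates with $K$, and apply that theorem to $X=B(2^jm)$ to get $P_0\trianglelefteq P$. Since $B(2^j)^m\subseteq X$, Lemma \ref{lem:cosets} gives $[G_j:G_j\cap P]\leq m$. As in \cite[Section 2]{BT}, take $W\leq G_j\cap P$ normal of index at most $m!$ in $G_j$, and take a term $N$ of the lower central series of $W$ that lies in $P_0$. Then $N$ is normal in $G_j$, the group $W/N$ is nilpotent, and $N\subseteq B(2^{j+2}m)$.

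Iterating the covering above, we cover $B(2^{j+2}m)$ by $m'$ left translates of $B(2^{j-1})$, where $m'$ depends only on $K$. Thus $[NG_{j-1}:G_{j-1}]\leq m'$, and $G_{j-1}\leq NG_{j-1}$ is an $m'!$-step. By Lemma \ref{lem:primitive}, $NG_{j-1}$ is joined to $G_j$ by $m!$-steps. This proves (b).

Now assume (b). Then $d(\Gamma)=d(\Gamma_0)<\infty$. Put $m=k!$. We refine the chain and choose the functions $w_n$ so that
\begin{equation}\label{eq:step}
\nu_n(2r)\leq5^m\nu_n(r)\qquad\text{for all $n$ and all }r>0.
\end{equation}
Consider one step of the original chain. Let $Q$ be its permutation group and $Q_0$ the image of the smaller group. There is an abelian normal subgroup $V\leq Q$ of index at most $m$. We pass from $Q_0$ to $Q_0V$ by adjoining one element of $V$ at a time, and then from $Q_0V$ to $Q$. The last inclusion has index at most $m$, so the indicator function satisfies \eqref{eq:step} there.

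Each of the other inclusions has the form $Q'\leq Q''=\langle Q',v\rangle$ with $v\in V$. Let $v_1,\dots,v_t$ be the $Q'$-conjugates of $v$. Since $V$ centralizes $v$, we have $t\leq m$. Let $\beta:\Z^t\to V$ send the standard basis to the $v_i$. Then $Q''=\beta(\Z^t)Q'$, and we put
\[
w(g)=\min\{\|z\|_1:g\in\beta(z)Q'\}.
\]
This function vanishes exactly on $Q'$. It is symmetric and subadditive because $Q'$ permutes the $v_i$. By comparing volumes in $\R^t$, the $\ell^1$-ball of radius $2r$ in $\Z^t$ is covered by $5^t$ translates of the ball of radius $r$. This gives \eqref{eq:step} for $w$. We pull these subgroups and functions back to $\Gamma$ and renumber the chain.

Define $\Len$ by \eqref{eq:L}, with the $R_n$ adapted to $\omega$. By \eqref{eq:nu} and \eqref{eq:step}, $\nu(2R)\leq5^m\nu(R)$ whenever $R_n/2\leq R<R_{n+1}/2$, and hence for all large $R$. By \eqref{eq:count}, $\Len$ has bounded doubling.
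\end{proof}

\begin{cor}\label{cor:nilpotent}
Suppose that $\Gamma$ has a locally nilpotent subgroup of finite index. Then $\Gamma$ has a length function of bounded doubling if and only if its Hirsch length is finite. In particular, a countable abelian group has one if and only if $\dim_\Q(\Gamma\otimes\Q)<\infty$.
\end{cor}

\begin{proof}
Here the Hirsch length is finite if and only if $d(\Gamma)$ is, so the condition is necessary. Conversely, let $k$ be the index of a locally nilpotent normal subgroup of finite index. Every finitely generated subgroup then has a nilpotent normal subgroup of index at most $k$. Apply Lemma \ref{lem:primitive}, with $N$ trivial, to an exhausting chain of finitely generated subgroups that starts at a base.
\end{proof}

For general groups, finiteness of $d(\Gamma)$ is not enough.

\begin{example}\label{ex:affine}
The affine group $\Gamma=\overline{\mathbb F}_p\rtimes\overline{\mathbb F}_p^{\,\times}$ is metabelian and locally finite, so $d(\Gamma)=0$. We claim that it has no length function of bounded doubling. Let $(\Gamma_n)$ be an exhausting chain of finite subgroups. Let $V_n$ be the group of translations in $\Gamma_n$ and $C_n$ the group of its linear parts. Take one of the infinitely many $n$ with $V_{n-1}\neq V_n$, and let $N$ be the kernel of the action on $\Gamma_n/\Gamma_{n-1}$.

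If $g\in\Gamma_n$ has linear part $z\neq1$, then $[g,V_n]=(z-1)V_n=V_n$. Hence $N\leq V_{n-1}$, and $z-1$ is bijective on the nonzero group $V_n/N$. So $C_n$ acts freely on the nonzero elements of $V_n/N$, and $|V_n/N|>|C_n|$. An abelian subgroup of $\Gamma_n/N$ either lies in $V_n/N$ or meets it trivially. Its index is therefore at least $|C_n|$, which tends to infinity.
\end{example}

\subsection{Quantum Compact Metric Spaces without Bounded Doubling}

To reach groups such as the one in Example \ref{ex:affine}, we need a weaker hypothesis than bounded doubling.

\begin{defn}\label{def:summable}
A proper length function has \textbf{summable doubling} if $\varepsilon_0<\infty$, where
\[
\varepsilon_J=\sum_{j\geq J}2^{-j}\Big(\frac{|B(2^{j+5})|}{|B(2^j)|}\Big)^{1/2}.
\]
\end{defn}

For trivial $\sigma$ the next lemma is due to Christ and Rieffel \cite[Sections 2 and 3]{CR}; see \cite{LW} for the twisted setting. We include the short proof.

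\begin{lemma}\label{lem:cutoff}
Let $\Len$ be proper, let $D=M_\Len$, and suppose that $L_D(a)<\infty$. Let $\eta$ and $\kappa$ be real finitely supported functions, and put $\phi=\eta*\kappa$.
\begin{itemize}
\item[(1)] $\|\phi\cdot a\|\leq\|\eta\|_2\|\kappa\|_2\|a\|$ and $L_D(\phi\cdot a)\leq\|\eta\|_2\|\kappa\|_2L_D(a)$.
\item[(2)] If $r<s$, $\kappa$ is supported in $B(r)$, and $\eta$ vanishes on $B(s)$, then
\[
\|\phi\cdot a\|\leq(s-r)^{-1}\|\eta\|_2\|\kappa\|_2L_D(a).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta_z(x)=\eta(xz^{-1})$ and $\kappa_z(y)=\kappa(zy^{-1})$, so that $\phi(xy^{-1})=\sum_z\eta_z(x)\kappa_z(y)$. For a bounded operator $T$ and finitely supported vectors $\xi,\zeta$,
\[
\sum_{x,y}\phi(xy^{-1})T_{x,y}\,\xi(y)\overline{\zeta(x)}=\sum_z\langle T(\kappa_z\xi),\eta_z\zeta\rangle .
\]
Also $\sum_z\|\kappa_z\xi\|^2=\|\kappa\|_2^2\|\xi\|^2$, and similarly for $\eta$. The Cauchy--Schwarz inequality, with $T=a$ and $T=[D,a]$, gives (1).

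Let $\Pi_r$ be the projection onto $\ell^2(B(r))$, and put $b=(1-\Pi_s)a\Pi_r$. From $Db=(1-\Pi_s)[D,a]\Pi_r+bD\Pi_r$ we get $s\|b\|\leq L_D(a)+r\|b\|$. The unitary $\delta_y\mapsto\sigma(y,z)\delta_{yz}$ commutes with $a$. So for every $z$, the block of $a$ from $B(r)z$ to the complement of $B(s)z$ has norm $\|b\|\leq L_D(a)/(s-r)$. Since $\kappa_z$ is supported in $B(r)z$ and $\eta_z$ vanishes on $B(s)z$, the same computation gives (2).
\end{proof}

What is new is the choice of cutoff functions. We use nested convolution products, so that the difference of two consecutive cutoffs is a single function of the kind allowed in part (2). For a subgroup $G\leq\Gamma$, put $B_G(R)=B(R)\cap G$, and let $D_G$ be multiplication by $\Len$ on $\ell^2(G)$.

\begin{prop}\label{prop:tail}
Let $\Len$ have summable doubling. For every subgroup $G$ and every $J\geq0$ there is $\phi_J:G\to[0,1]$, supported in $B_G(2^{J+4})$, such that
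\[
\|a-\phi_J\cdot a\|\leq\varepsilon_JL_{D_G}(a),\qquad a\in C^*_r(G,\sigma).
\]
\end{prop}

\begin{proof}
We may assume that $L_{D_G}(a)<\infty$. Let $k_j$ be the uniform probability on $B_G(2^{j+1})$ and $h_j$ the indicator function of $B_G(2^{j+3})$. Put
\[
\kappa_j=k_j*k_{j-1}*\cdots*k_0,\qquad\phi_j=h_j*\kappa_j .
\]
Then $\kappa_j$ is a probability supported in $B_G(2^{j+2})$, and $\|\kappa_j\|_2\leq\|k_j\|_2=|B_G(2^{j+1})|^{-1/2}$. The function $\phi_j$ takes values in $[0,1]$, equals $1$ on $B_G(2^{j+2})$, and is supported in $B_G(2^{j+4})$. Moreover,
\[
\phi_{j+1}-\phi_j=\eta_j*\kappa_j,\qquad\text{where }\eta_j=h_{j+1}*k_{j+1}-h_j .
\]
The function $h_{j+1}*k_{j+1}$ equals $1$ on $B_G(12\cdot2^j)$ and is supported in $B_G(20\cdot2^j)$. So $\eta_j$ takes values in $[0,1]$, vanishes on $B_G(2^{j+3})$, and is supported in $B_G(20\cdot2^j)$. Lemma \ref{lem:cutoff}(2), applied in $G$, gives
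\[
\|\phi_{j+1}\cdot a-\phi_j\cdot a\|\leq2^{-j-2}\Big(\frac{|B_G(20\cdot2^j)|}{|B_G(2^{j+1})|}\Big)^{1/2}L_{D_G}(a).
\]
The fibres of the product map $B_G(R)\times B(r)\to B(R+r)$ have at most $|B_G(2r)|$ elements. Taking $r=2^j$ and $R=20\cdot2^j$, we see that the last ratio is at most $|B(2^{j+5})|/|B(2^j)|$. Therefore $\phi_j\cdot a$ converges in norm. The limit is $a$, because $\phi_j\to1$ pointwise. Summing over $j\geq J$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:metric}
If $\Len$ has summable doubling, then its triple is metric for every multiplier $\sigma$. Thus $(C^*_r(\Gamma,\sigma),L_D)$ is a Leibniz quantum compact metric space.
\end{thm}

\begin{proof}
By \eqref{eq:coeff}, the map $a\mapsto\phi_J\cdot a$ sends the set \eqref{eq:ball} to a bounded subset of a finite-dimensional space. It moves each point of that set by at most $\varepsilon_J$, and $\varepsilon_J\to0$.
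\end{proof}

This shows that a bound on the growth, with no regularity at all, can force a triple to be metric.

\begin{thm}\label{thm:threshold}
Suppose that $d=d(\Gamma)<\infty$.
\begin{itemize}
\item[(1)] Every proper length function of dimension less than $d+2$ has summable doubling, so its triple is metric for every $\sigma$.
\item[(2)] If $\Gamma$ is abelian, the same holds whenever $|B(R)|=O(R^{d+2})$.
\item[(3)] If $\Gamma$ is not finitely generated, then for every gauge $\omega$ there is a length function of dimension $d+2$, with $|B(R)|=O(R^{d+2}\omega(R))$, whose triple on $C^*_r(\Gamma)$ is not metric.
\end{itemize}
\end{thm}

\begin{proof}
(1) We have $|B(R)|=O(R^s)$ for some $s<d+2$. By \eqref{eq:lower}, the $j$-th term in Definition \ref{def:summable} is $O(2^{-j(d+2-s)/2})$.

(2) Let $r$ be so large that $B(r)$ spans $\Gamma\otimes\R\cong\R^d$. Choose $g_1,\dots,g_d\in B(r)$ whose images span a parallelepiped of maximal volume. By Cramer's rule, every element of $B(r)$ has coordinates in $[-1,1]$ in this basis. So the $m^d$ translates $B(r)+3\sum_in_ig_i$ with $0\leq n_i<m$ are disjoint, and they lie in $B((3d+1)mr)$.

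Put $v_j=2^{-jd}|B(2^j)|$. We have shown that $v_i\geq cv_j$ for all large $j$ and all $i\geq j$. Also $c\leq v_j\leq C4^j$. We must show that the numbers $t_j=2^{-j}(v_{j+5}/v_j)^{1/2}$ are summable. Those with $v_{j+5}\leq2^jv_j$ are at most $2^{-j/2}$. Let $j_1<j_2<\cdots$ be the remaining large indices in one residue class modulo $5$. Then $v_{j_{i+1}}\geq cv_{j_i+5}\geq c^22^{j_i}$. Hence $t_{j_{i+1}}=O(v_{j_{i+1}}^{-1/2})=O(2^{-j_i/2})$, which is summable.

(3) We may assume that $\omega(R)\leq\log(3+R)$. Every finitely generated subgroup has infinite index. So, starting from a base $\Gamma_0$, we can choose an exhausting chain of finitely generated subgroups such that the numbers $R_n=[\Gamma_n:\Gamma_{n-1}]^{1/2}$ satisfy $R_{n+1}\geq4R_n$ and $\omega(R_n)\geq[\Gamma_{n-1}:\Gamma_0]$. Define $\Len$ by \eqref{eq:L}, with indicator functions $w_n$. For $R_n\leq R<R_{n+1}$ we have $\nu(R)=R_n^2[\Gamma_{n-1}:\Gamma_0]\leq R^2\omega(R)$, which gives the growth bound.

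Let $f_n$ be the uniform probability on a set of representatives of $\Gamma_n/\Gamma_0$ on which $\Len_0\leq1$. Put $b_n=\sum_gf_n(g)u_g$ and $a_n=b_n^*b_n$. The group $\Gamma$ is locally virtually nilpotent, hence amenable, so $\|a_n\|=\|b_n\|^2=1$. On the other hand, $\|\hat a_n\|_2\leq\|f_n\|_2\to0$. Therefore $a_n-\tau(a_n)1$ has no norm-convergent subsequence. It remains to bound $L_D(a_n)$.

We have $\|[M_{\Len_0},b_n]\|\leq1$, and so $\|[M_{\Len_0},a_n]\|\leq2$. The function $\max\{F,R_n\}$ is invariant under left translation by $\Gamma_n$, so it commutes with $a_n$. It differs from $F$ only on $\Gamma_{n-1}$, and there by at most $R_n$. If $\Pi$ is the projection onto $\ell^2(\Gamma_{n-1})$, it follows that
\[
\|[M_F,a_n]\|\leq2R_n\|a_n\Pi\|\leq2R_n\|b_n\Pi\| .
\]
The matrix of $b_n\Pi$ is nonnegative. Its column sums are at most $1$, and its row sums are $\sum_{y\in\Gamma_{n-1}}f_n(xy^{-1})\leq[\Gamma_n:\Gamma_{n-1}]^{-1}=R_n^{-2}$. By the Schur test, $\|b_n\Pi\|\leq R_n^{-1}$. Thus $L_D(a_n)\leq4$, and the set \eqref{eq:ball} is not totally bounded. The dimension is at most $d+2$, and by (1) it cannot be smaller.
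\end{proof}

\begin{rmk}
For nonabelian groups we do not know whether $|B(R)|=O(R^{d+2})$ always implies that the triple is metric. We make no claim that the threshold is sharp for a finitely generated group or for a given nontrivial multiplier.
\end{rmk}

\subsection{Finitely Summable Metric Triples and the Optimal Dimension}

We prove optimality in a class much larger than that of length functions.

\begin{defn}
A spectral triple $(C^*_r(\Gamma,\sigma),H,D)$ is \textbf{admissible} if the representation on $H$ contains the regular representation and $L_D(u_g)<\infty$ for all $g\in\Gamma$.
\end{defn}

The triple of a proper length function is admissible, and so are its even versions on $\ell^2(\Gamma)\otimes\mathbb C^2$. Lower bounds for summability in terms of group growth go back to Connes \cite{Con} and Voiculescu \cite{Voi}. Here a counting argument suffices.

\begin{lemma}\label{lem:admissible}
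Consider an admissible triple and a subgroup $G$ with a finite generating set $S$. There is $C$ such that, for every finite set $Y$ of elements in distinct left cosets of $G$, we have $N_D(Cn)\geq\frac34|Y||S^n|$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\xi\in H$ such that the vectors $u_g\xi$ are orthonormal, and $\xi'\in\dom D$ with $\|\xi-\xi'\|\leq\frac14$. Let $b=\max_{s\in S}L_D(u_s)$ and $C=4(2b+1)$. For $g\in YS^n$, the Leibniz rule gives $L_D(u_g)\leq nb+\max_{y\in Y}L_D(u_y)$. So, once $n$ is large,
\[
\|Du_g\xi'\|\leq\|D\xi'\|+2L_D(u_g)\leq Cn/4 .
\]
Let $\Pi$ be the spectral projection of $D$ for $[-Cn,Cn]$. Then $\|(1-\Pi)u_g\xi\|\leq\frac12$, and hence $\operatorname{Tr}\Pi\geq\sum_{g\in YS^n}\|\Pi u_g\xi\|^2\geq\frac34|Y||S^n|$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable group, $\sigma$ a multiplier, and $d=d(\Gamma)$. The following are equivalent.
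\begin{itemize}
\item[(a)] $d<\infty$.
\item[(b)] Some proper length function gives a finitely summable metric triple on $C^*_r(\Gamma,\sigma)$.
\item[(c)] $C^*_r(\Gamma,\sigma)$ has a finitely summable admissible spectral triple.
\end{itemize}
When they hold, we have the following.
\begin{itemize}
\item[(1)] For every gauge $\omega$ there is a length function of summable doubling, independent of $\sigma$, with $|B(R)|=O(R^d\omega(R))$, whose triple is metric and has dimension exactly $d$. It can be taken of bounded doubling if $\Gamma$ has any length function of bounded doubling.
\item[(2)] Every admissible triple has dimension at least $d$. If $\Gamma$ is not finitely generated, then moreover $N_D(R)/R^d\to\infty$, so the gauge in (1) cannot be omitted.
\item[(3)] If $d>0$, every real $s\geq d$ is the dimension of a length function whose triple is metric.
\end{itemize}
\end{thm}

\begin{proof}
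Assume (a). We may suppose that $\omega(R)\leq\log(3+R)$. Lemma \ref{lem:count}, or Theorem \ref{thm:doubling} when it applies, together with \eqref{eq:lower}, gives $\Len$ with
\[
cR^d\leq|B(R)|\leq CR^d\omega(R),\qquad R\geq1.
\]
This length function has dimension $d$ and summable doubling. Theorem \ref{thm:metric} gives (1) and (b). If $0<d\leq s$, then $\Len^{d/s}$ is a length function whose balls have between $cR^s$ and $CR^s\log(3+R)$ elements. It too has summable doubling, which proves (3).

Clearly (b) implies (c). By Lemma \ref{lem:admissible} with $Y=\{e\}$, an admissible triple has dimension at least $d(G)$ for every finitely generated $G\leq\Gamma$. So (c) implies (a), and the first part of (2) holds. If $\Gamma$ is not finitely generated, a base $G$ has infinite index. The lemma then gives $\liminf_RN_D(R)/R^d\geq c|Y|$ for arbitrarily large sets $Y$, with $c$ independent of $Y$.
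\end{proof}

\begin{rmk}
Some condition on the representation is needed in (2). An irrational rotation algebra acts faithfully on $L^2(\T)$, with generators given by a multiplication and a rotation. The operator $-i\,d/dt$ then gives a spectral triple of dimension $1$, although $d(\Z^2)=2$.
\end{rmk}

\subsection{Nilpotent Groups of Infinite Hirsch Length}

Theorem \ref{thm:main} rules out finite summability for groups such as $\bigoplus_\N\Z$. Such groups still have length functions giving metric triples.

\begin{thm}\label{thm:infinite}
Suppose that every finitely generated subgroup of $\Gamma$ is virtually nilpotent. Then $\Gamma$ has a length function of summable doubling, whose triple is therefore metric for every $\sigma$.
\end{thm}

\begin{proof}
We first write $\Gamma$ as the union of finitely generated subgroups $\{e\}=G_0\leq G_1\leq\cdots$ such that $G_{n-1}$ has a finite-index subgroup that is normal in $G_n$. It suffices to refine a given inclusion $G'\leq G$ of finitely generated subgroups. Let $W$ be nilpotent and normal of finite index in $G$, with upper central series $(Z_i)$. The subgroup $(G'\cap W)Z_i$ has finite index in $G'Z_i$ and is normal in $G'Z_{i+1}$. So the chain $G'\leq G'Z_1\leq\cdots\leq G'W\leq G$ has the required form.

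Fix finite generating sets $X_n$ of $G_n$. Given weights $1=R_0<R_1<\cdots$ tending to infinity, assign the weight $R_n$ to each letter from $X_n$. Let $\Len(g)$ be the least total weight of a word representing $g$. Let $B_n(r)$ be the set of elements represented by a word of weight at most $r$ in $X_1,\dots,X_n$. Then $B(r)=B_n(r)$ for $r<R_{n+1}$.

We claim that, once $R_1,\dots,R_{n-1}$ are fixed, there is $K_n$ \emph{independent of $R_n$} with
\begin{equation}\label{eq:uniform}
|B_n(2r)|\leq K_n|B_n(r)|,\qquad r\geq1 .
\end{equation}
Granting this, choose $R_n=R_{n-1}+32K_n^5$. For $R_n\leq32r<R_{n+1}$ we get $|B(32r)|\leq K_n^5|B(r)|\leq r|B(r)|$. Hence $\Len$ has summable doubling.

To prove the claim, write $R=R_n$, $\delta=d(G_{n-1})$ and $S=B_n(R)=B_{n-1}(R)\cup X_n$. All constants below are independent of $R$. We have $|B_{n-1}(r)|\asymp r^\delta$ for $r\geq1$, so $|S|\asymp R^\delta$. Cutting a word greedily into blocks of weight at most $R$ shows that
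\begin{equation}\label{eq:blocks}
S^m\subseteq B_n(mR)\subseteq S^{2m}.
\end{equation}

Let $M$ have finite index in $G_{n-1}$ and be normal in $G_n$, and let $M(r)$ be the ball of radius $r$ for a word length on $M$. There is a fixed finite set $Y\ni e$ in $G_n$ with $S\subseteq Y\,M(CR)$. Subgroups of finitely generated nilpotent groups, and hence of virtually nilpotent ones, are at most polynomially distorted \cite{Osin}. So conjugation by an element of $Y^m$ sends the generators of $M$ into $M(Cm^\gamma)$, for some fixed $\gamma$. Moving the letters from $Y$ to the left, we obtain $S^m\subseteq Y^mM(Cm^{\gamma+1}R)$. Therefore, for some fixed $q$,
\begin{equation}\label{eq:poly}
|S^m|\leq Cm^q|S|,\qquad m\geq1 .
\end{equation}

Let $n_0$ be given by Theorem \ref{thm:BT} for $K=3^{q+1}$. By \eqref{eq:poly}, the inequality $|S^{3m}|\leq K|S^m|$ holds for some $m=3^in_0$ with $i$ bounded independently of $R$. Theorem \ref{thm:BT} for larger $m$, and \eqref{eq:poly} for smaller $m$, now give $|S^{2m}|\leq C|S^m|$ for all $m\geq1$. With \eqref{eq:blocks}, this proves \eqref{eq:uniform} for $r\geq R$. For $R/2\leq r<R$ we use $|B_n(2r)|\leq|S^4|\leq CR^\delta$. For $r<R/2$, both balls in \eqref{eq:uniform} are balls $B_{n-1}$, and the claim is clear.
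\end{proof}

\subsection{The Spectral Triples as Limits in the Spectral Propinquity}

The estimate in Proposition \ref{prop:tail} is uniform over all subgroups. This lets us verify the hypotheses of Theorem \ref{thm:FLP}, without assuming that $\Gamma$ is abelian or that the subgroups are finitely generated.

\begin{thm}\label{thm:limit}
Let $\Len$ have summable doubling, and let $G_1\leq G_2\leq\cdots$ be any subgroups with union $\Gamma$. For every $\sigma$, the triples $(C^*_r(G_n,\sigma),\ell^2(G_n),D_{G_n})$ are metric. The triple of $\Len$ is both their inductive limit and their limit in the spectral propinquity.
\end{thm}

\begin{proof}
The triples are metric by Proposition \ref{prop:tail} and the proof of Theorem \ref{thm:metric}. The natural inclusions exhibit the inductive limit. Write $L_n=L_{D_{G_n}}$. Fix $\epsilon>0$, and choose $J$ with $\varepsilon_J\leq\epsilon$.

Compression to $\ell^2(G_n)$ defines a conditional expectation $\mathbb E_n$ onto $C^*_r(G_n,\sigma)$, and $L_n(\mathbb E_na)\leq L_D(a)$. Once $B(2^{J+4})\subseteq G_n$, it fixes $\phi_J\cdot a$. Hence $\|a-\mathbb E_na\|\leq2\epsilon L_D(a)$, which gives (B1).

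Summable doubling implies that $|B(2^{j+5})|\leq C4^j|B(2^j)|$, so $\log|B(R)|=O(\log^2R)$. Thus all finitely generated subgroups have subexponential growth, and $\Gamma$ is amenable. Choose a finite F{\o}lner set $E$ such that the Fej\'er function $\psi(g)=|E\cap gE|/|E|$ satisfies
\[
\sum_{g\in B(2^{J+4})\setminus\{e\}}\frac{1-\psi(g)}{\Len(g)}\leq\epsilon .
\]
Let $n$ be so large that $E\subseteq G_n$. Since $\psi=|E|^{-1}1_E*1_{E^{-1}}$, Lemma \ref{lem:cutoff}(1) shows that $b\mapsto\psi\cdot b$ contracts both the norm and $L_n$. This map also preserves self-adjointness.

Let $b\in C^*_r(G_n,\sigma)$ be self-adjoint with $L_n(b)\leq1$. We may assume that $\tau(b)=0$. Using \eqref{eq:coeff} and the function $\phi_J$ for the subgroup $G_n$, we get
\[
\|b-\psi\cdot b\|\leq2\|b-\phi_J\cdot b\|+\|((1-\psi)\phi_J)\cdot b\|\leq3\epsilon .
\]
The element $\psi\cdot b$ lies in the finite-dimensional space $V$ spanned by the $u_g$ with $g\in EE^{-1}\setminus\{e\}$. By \eqref{eq:coeff}, its norm is at most a constant $C_E$ independent of $b$ and $n$. On $V$ the $L_n$ are norms. They increase pointwise to $L_D$, being the norms of the compressions of the commutator to $\ell^2(G_n)$. By Dini's theorem, $L_D\leq(1+\epsilon/C_E)L_n$ on $V$ for all large $n$. Then $a=(1+\epsilon/C_E)^{-1}\psi\cdot b$ satisfies $L_D(a)\leq1$ and $\|a-b\|\leq4\epsilon$. This gives (B2).
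\end{proof}

\section{A Spectrally Invariant Smooth Subalgebra, and Noncommutative Solenoids}

It remains to supply the finitely summable triples with the smooth subalgebra used in \cite{FLLP}.

\begin{defn}[Jolissaint \cite{Jol}]
The space $H^{1,\infty}_\Len(\Gamma,\sigma)$ consists of those $a\in C^*_r(\Gamma,\sigma)$ with $\sum_g|\hat a(g)|(1+\Len(g))^k<\infty$ for all $k$.
\end{defn}

In \cite{FLLP} its spectral invariance is deduced from a Wiener lemma for nilpotent groups. The groups in Theorem \ref{thm:main} need not be nilpotent, but polynomial growth of $\Len$ allows the standard argument for groups of rapid decay; see \cite{Ji} and Chatterji's appendix to \cite{Mat}. We recall it.

\begin{prop}\label{prop:smooth}
If $\Len$ has finite dimension, then $H^{1,\infty}_\Len(\Gamma,\sigma)$ is the set of $a\in C^*_r(\Gamma,\sigma)$ for which $t\mapsto e^{itD}ae^{-itD}$ is smooth in norm. It is a dense $*$-subalgebra on which $L_D$ is finite, and it is stable under the holomorphic functional calculus.
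\end{prop}

\begin{proof}
The $k$-th derivative of $e^{itD}u_ge^{-itD}$ has norm at most $\Len(g)^k$, so the elements of $H^{1,\infty}_\Len(\Gamma,\sigma)$ are smooth. Conversely, if $a$ is smooth, then so is $t\mapsto e^{itD}ae^{-itD}\delta_e=e^{itD}\hat a$. Hence $(1+\Len)^k\hat a\in\ell^2(\Gamma)$ for every $k$. Some negative power of $1+\Len$ lies in $\ell^2(\Gamma)$, so $a\in H^{1,\infty}_\Len(\Gamma,\sigma)$ by the Cauchy--Schwarz inequality.

The smooth elements form a $*$-subalgebra that contains every $u_g$ and on which $L_D$ is finite. If $f$ is holomorphic near the spectrum of $a$, then $b\mapsto f(b)$ is smooth on an open set of operators containing all unitary conjugates of $a$, and it commutes with conjugation. So $f(a)$ is smooth whenever $a$ is.
\end{proof}

We finish with the noncommutative solenoids. Here $\Gamma=\Z[\frac1p]^2$ and $d(\Gamma)=2$, and the subgroups $p^{-n}\Z^2$ give the rotation algebras whose inductive limit is the solenoid $C^*(\Gamma,\sigma)$. Theorems \ref{thm:threshold}, \ref{thm:main} and \ref{thm:limit}, with Corollary \ref{cor:nilpotent} and Proposition \ref{prop:smooth}, give the following.

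\begin{cor}\label{cor:solenoid}
Let $p$ be a prime and $\sigma$ a multiplier on $\Gamma=\Z[\frac1p]^2$.
\begin{itemize}
\item[(1)] The dimensions of the finitely summable admissible metric triples on $C^*(\Gamma,\sigma)$ form exactly the interval $[2,\infty)$. The value $2$ is attained by a length function of bounded doubling.
\item[(2)] Every length function with $|B(R)|=O(R^4)$ gives a metric triple. This triple is the limit in the spectral propinquity of its restrictions to the rotation algebras $C^*(p^{-n}\Z^2,\sigma)$. Its smooth subalgebra $H^{1,\infty}_\Len(\Gamma,\sigma)$ is stable under the holomorphic functional calculus.
\item[(3)] For trivial $\sigma$, the bound in (2) cannot be relaxed to $O(R^4\omega(R))$ for any gauge $\omega$.
\end{itemize}
\end{cor}

The length function of \cite{FLLP} is $|x_1|+\|x_1\|_p+|x_2|+\|x_2\|_p$. Its balls satisfy $|B(R)|\asymp R^4$, so part (2) applies. The odd spectral triples constructed there are therefore limits, in the sense of Latr\'emoli\`ere, of spectral triples on rotation algebras.

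\end{document}
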